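\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{Flat projective bundles on non-orientable three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background}

A principal $\PU(N)$-bundle $P$ over a manifold $Y$ of dimension at most $3$ is determined by a class
\[
   o(P)\in H^2(Y;\Z/N),
\]
the obstruction to lifting its structure group to $\SU(N)$. We call a class \emph{flat} if the corresponding bundle carries a flat connection, that is, if it arises from a homomorphism $\pi_1(Y)\to\PU(N)$. A flat class vanishes on the image of $\pi_2(Y)$. On a closed surface this is the only constraint, whether the surface is orientable or not; for the non-orientable case see Ho and Liu \cite{HL}.

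In dimension three the corresponding statement is deep. The following result is due to Kronheimer and Mrowka when $N=2$ (see \cite[Theorem~3]{KM-P} and \cite[Theorem~7.21]{KM-sutures}), and to Daemi, Iida and Scaduto \cite{DIS} when $N=3$.
\begin{equation}\label{eq:oriented}
\parbox{0.82\textwidth}{\itshape If $Y$ is a closed oriented $3$-manifold and $N$ is $2$ or $3$, then every class in $H^2(Y;\Z/N)$ that vanishes on all embedded $2$-spheres is flat.}
\end{equation}
The authors of \cite{DIS} expect the same to hold for every $N$. The proofs go through instanton Floer homology, where an orientation is needed to write down the Chern--Simons functional. The conclusion, however, concerns only the fundamental group and its cohomology. It is natural to ask whether the orientation is merely a requirement of the method, so that flat bundles on all closed $3$-manifolds are characterized by spheres, as they are on all closed surfaces. As far as we know, this has not been settled for any $N$. We shall show that the answer is no for every $N\ge2$.

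\subsection{Summary of results}

Our main example treats all ranks at once. We construct a closed, aspherical, non-orientable $3$-manifold $Y$ and a class $w\in H^2(Y;\Z)$ such that
\[
   \textit{$w$ mod $N$ is not flat for any $N\ge2$}
\]
(Proposition~\ref{prop:main}). Enlarging the structure group to $\PGL(N,\C)$ does not help. If the manifold is allowed to depend on $N$, it can be taken to be a surface bundle over the circle (Proposition~\ref{prop:fibered}). For even $N$, including the case of $\SO(3)$, the mapping torus of a reflection of a surface of genus two is already an example. In the other direction, \eqref{eq:oriented} implies that for $N=2$ or $3$ a flat connection appears once the rank is doubled (Proposition~\ref{prop:double}). The main example shows that this factor of two is needed.

One might hope to repair \eqref{eq:oriented} by adding a few more obstructions to the one that comes from spheres. Our second main result limits what such a repair could look like:
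\begin{quote}\itshape
It is NP-hard to decide whether an $\SO(3)$-bundle over a closed triangulated $3$-manifold is flat, even if the bundle is known to be trivial on every $2$-sphere.
\end{quote}
This is Proposition~\ref{prop:hard}. For orientable manifolds the answer to the same question is always yes. The nearest earlier hardness result is that of Kuperberg and Samperton \cite{KS}, which concerns non-trivial homomorphisms from the groups of homology spheres to a fixed finite simple group.

Apart from the appeal to \eqref{eq:oriented} in Proposition~\ref{prop:double}, the proofs use no gauge theory. They rest on a single building block. This is a $3$-manifold $W$ whose boundary is an incompressible Klein bottle, but which looks like a solid Klein bottle to flat connections in a suitable bundle: a meridian on $\partial W$ is forced to have trivial holonomy. Substituting $W$ for solid Klein bottles lets us hide an essential sphere inside an aspherical manifold. It also lets us impose conditions on the holonomy of prescribed loops.

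All our examples contain essential tori. We do not settle the case of hyperbolic manifolds, and we have nothing to add about oriented manifolds when $N\ge4$.

\section{Projective representations}

\subsection{The obstruction class}

Throughout, $N\ge2$ and $\zeta=e^{2\pi i/N}$, and $[a,b]$ means $aba^{-1}b^{-1}$. We write $o(P)$ also for the obstruction to lifting a $\PGL(N,\C)$-bundle to $\SL(N,\C)$. Its sign is chosen so that the projectivization of a vector bundle $E$ has class $c_1(E)$ mod $N$. Because $\pi_1(\PU(N))=\Z/N$ and $\pi_2(\PU(N))=0$, this class gives a bijection between bundles over a $3$-complex and elements of $H^2$. For a homomorphism $\rho$ from the fundamental group to $\PGL(N,\C)$, we write $o(\rho)$ for the class of the associated flat bundle. When $\rho$ is understood, $\hat g\in\GL(N,\C)$ denotes any matrix representing $\rho(g)$.

We need two standard facts. First, let $\Sigma$ be a closed oriented surface with standard generators $a_j,b_j$ of its fundamental group, and let $\rho$ be defined on $\pi_1(\Sigma)$. Then
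\begin{equation}\label{eq:commutators}
   \prod_j[\hat a_j,\hat b_j]=\zeta^{\pm\langle o(\rho),[\Sigma]\rangle}\,\mathbf 1 .
\end{equation}
The sign is a matter of convention and will play no role. Second, suppose $Y$ is divided along a surface $Z$ into $Y_1$ and $Y_2$, and a lift of $P|_Z$ to $\SL(N,\C)$ is given. The obstructions to extending this lift are classes in $H^2(Y_i,Z;\Z/N)$, and $o(P)$ is the sum of their images in $H^2(Y;\Z/N)$.

Our cohomology classes will be specified by curves. An orientation-preserving simple closed curve in the interior of a $3$-manifold $Y$ has trivial normal bundle. Once that bundle is oriented, the curve has a Thom class in $H^2(Y,\partial Y;\Z)$, which we call its \emph{dual class}. The value of this class on an oriented surface is the signed number of intersection points. No orientation of $Y$ is involved.

\subsection{Clocks}

\begin{definition}
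An element of $\PGL(N,\C)$ is a \emph{clock} if it is conjugate to the image of $\mathrm{diag}(1,\zeta,\dots,\zeta^{N-1})$.
\end{definition}

A matrix representing a clock has $N$ distinct eigenvalues. In particular, a clock is not the identity.

\begin{lemma}\label{lem:clock}
Let $f:T^2\to Y$ be a map, and let $a,b\in\pi_1(Y)$ be the images of a basis of $\pi_1(T^2)$. If $\rho:\pi_1(Y)\to\PGL(N,\C)$ is such that $\langle o(\rho),f_*[T^2]\rangle$ is coprime to $N$, then $\rho(a)$ and $\rho(b)$ are clocks.
\end{lemma}

\begin{proof}
By \eqref{eq:commutators} we have $\hat a\hat b=\eta\,\hat b\hat a$, with $\eta$ a primitive $N$-th root of unity. If $\lambda$ is an eigenvalue of $\hat a$, then $\hat b$ carries its eigenspace to the eigenspace of $\eta\lambda$. So the $N$ distinct numbers $\eta^j\lambda$ are all eigenvalues of $\hat a$. The same argument applies to $\hat b$.
\end{proof}

The lemma is classical. When a \emph{central} element of a group is sent to a clock, the whole group is sent into the normalizer of a maximal torus, and its commutators into the torus itself. Kronheimer uses this observation in \cite[\S6]{K} to enumerate flat connections on the product of a circle with a knot complement. We need the following consequence of it, in which the central element is a square.

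\begin{lemma}\label{lem:root}
Let $A,B,D\in\GL(N,\C)$. Suppose that $D^2$ has $N$ distinct eigenvalues, and that $A$ and $B$ commute with $D^2$ up to scalars. Then $[A,B]$ commutes with $D$.
\end{lemma}

\begin{proof}
Conjugation by $D^2$ multiplies $A$ and $B$ by scalars, so it fixes $[A,B]$. It also fixes $D$. Hence $[A,B]$ and $D$ are both diagonal in a basis of eigenvectors of $D^2$.
\end{proof}

\section{A substitute for the solid Klein bottle}

\subsection{The cap}\label{subsec:cap}

Let $\Delta\subset\C$ be the unit disk, and let $V$ be the mapping torus of complex conjugation on $\Delta$. This is the solid Klein bottle, and every orientation-reversing simple closed curve in a $3$-manifold has a neighborhood diffeomorphic to it. Let $\Delta_+$ be a small disk around $i/2$ and $\Delta_-$ its mirror image. Together they sweep out a solid torus $\Delta_+\times S^1\subset V$, whose circle factor runs twice around $V$.

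Let $F$ be a torus with an open disk removed. We define the \emph{cap} $W$ by replacing this solid torus with $F\times S^1$:
\[
   W=\bigl(V\setminus\mathrm{int}(\Delta_+\times S^1)\bigr)\cup(F\times S^1).
\]
Equivalently, replace each of $\Delta_+$ and $\Delta_-$ by a copy of $F$, to obtain a surface $S$ of genus two with one boundary circle. Conjugation extends to an involution $r$ of $S$ exchanging the two copies, and $W$ is the mapping torus of $r$. We have $\partial W=\partial V$.

\begin{lemma}\label{lem:aspherical}
The cap $W$ is aspherical and non-orientable, and $\pi_1(\partial W)\to\pi_1(W)$ is injective.
\end{lemma}

\begin{proof}
The surface $S$ is aspherical, $r$ reverses its orientation, and $\pi_1(\partial S)\to\pi_1(S)$ is injective. The claims follow from the homotopy sequences of the fibrations of $W$ and $\partial W$ over the circle.
\end{proof}

Take the point $1\in\partial S$ as base-point. It is fixed by $r$, so it traces out a loop $d$ in $\partial W$. Conjugation by $d$ acts on $\pi_1(S)$ as $r_*$. Because $r^2$ is the identity, $d^2$ is central in $\pi_1(W)$.

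The upper half of $S$ is a one-holed torus, bounded by the upper semicircle and the real diameter. Choose free generators $y,z$ for its fundamental group so that this boundary loop, traversed counterclockwise from $1$, is $[y,z]$. We can take $y$ and $z$ to be freely homotopic to simple closed curves in $F$ that cross once, and we use the same letters for these curves.

The lower semicircle is the mirror image of the upper one, and $r$ fixes the diameter. So the loop $\partial S$, which we call the \emph{meridian}, represents
\begin{equation}\label{eq:meridian}
   h=[y,z]\;r_*([y,z])^{-1}=\bigl[[y,z],d\bigr].
\end{equation}

Finally, let $T$ be the torus $y\times S^1\subset F\times S^1$. Up to conjugacy, its fundamental group is generated by $y$ and $d^2$. Let
\[
   u\in H^2(W,\partial W;\Z)
\]
be the dual class of the curve $z\times\{\mathrm{point}\}$. This curve meets $T$ once, and it can be pushed off both $z\times S^1$ and a fiber. So $u$ takes the value $\pm1$ on $T$, and vanishes on $z\times S^1$ and on the fibers.

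\subsection{Holonomy on the cap}

\begin{proposition}\label{prop:cap}
Let $\rho:\pi_1(W)\to\PGL(N,\C)$ be a homomorphism for which $\langle o(\rho),[T]\rangle$ is coprime to $N$. Then $\rho(d)^2$ is a clock, and
\[
   \bigl[[\hat y,\hat z],\hat d\,\bigr]=\mathbf 1
\]
in $\GL(N,\C)$. In particular, $\rho(h)=1$.
\end{proposition}

\begin{proof}
The first statement is Lemma~\ref{lem:clock}, applied to $T$. Since $d^2$ is central, $\hat y$ and $\hat z$ commute with $\hat d^{\,2}$ up to scalars, and Lemma~\ref{lem:root} gives the identity. The last statement follows from \eqref{eq:meridian}.
\end{proof}

\begin{remark}
The orientable double cover of $W$ is $S\times S^1$. There the meridian is $[y,z][y',z']^{-1}$, where $y'=r_*(y)$ and $z'=r_*(z)$. The holonomies of the two commutators are still diagonal, but they can be chosen independently. On $W$ itself, the two commutators are conjugate by $d$, whose holonomy is also diagonal, and so they cancel.
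\end{remark}

\subsection{Capping a link}

Let $Y_0$ be a closed connected $3$-manifold, and let $L\subset Y_0$ be a link whose components $\gamma_1,\dots,\gamma_m$ all reverse orientation. Let $X$ be the exterior of $L$. Replacing the neighborhood of each $\gamma_i$ by a copy $W_i$ of the cap, we obtain a closed manifold
\[
   Y=Y_0(L)=X\cup W_1\cup\dots\cup W_m .
\]
Collapsing $F$ onto a disk defines a map $c:Y\to Y_0$ that is the identity on $X$. Write $T_i$ and $u_i$ for the copies of $T$ and $u$, and regard $u_i$ as a class on $Y$. For $w_0\in H^2(Y_0;\Z/N)$, we set
\begin{equation}\label{eq:w}
   w=c^*(w_0)+u_1+\dots+u_m\in H^2(Y;\Z/N).
\end{equation}

\begin{proposition}\label{prop:link}
In this situation, the following hold.
\begin{enumerate}
\item If $\rho:\pi_1(Y)\to\PGL(N,\C)$ has $o(\rho)=w$, then the restriction of $\rho$ to $\pi_1(X)$ descends to a homomorphism $\rho_0$ on $\pi_1(Y_0)$, and every $\rho_0(\gamma_i)^2$ is a clock.
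\item If $\rho_0:\pi_1(Y_0)\to\PU(N)$ has $o(\rho_0)=w_0$, and every $\rho_0(\gamma_i)^2$ is a clock, then $w$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
The image $c(T_i)$ lies in a solid torus, so $\langle w,[T_i]\rangle=\pm1$ and Proposition~\ref{prop:cap} applies to each cap. The group $\pi_1(Y_0)$ is the quotient of $\pi_1(X)$ by the normal closure of the meridians, and the loop $d$ on $\partial W_i$ is freely homotopic to $\gamma_i^{\pm1}$ in $Y_0$. This proves the first part.

For the second part, let $P_0\to Y_0$ be the flat bundle defined by $\rho_0$. On the solid torus $\Delta_+\times S^1$ that lies near $\gamma_i$, its holonomy is generated by a clock $C$. Choose a lift $\hat C\in\SU(N)$. By cyclically permuting an orthonormal basis of eigenvectors and rescaling, we can find $\hat s\in\SU(N)$ with $[\hat s,\hat C]$ equal to whichever of $\zeta^{\pm1}\mathbf 1$ we please. Let $s$ be its image in $\PU(N)$.

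Define a flat $\PU(N)$-bundle on $F\times S^1$ by sending the circle to $C$, $y$ to $s$, and $z$ to $1$. Its holonomy around $\partial F$ is trivial, so it agrees with $P_0$ on the boundary torus. Making this substitution for each $i$ produces a flat bundle $P\to Y$.

To compute $o(P)$, lift the bundle on each torus $\partial F\times S^1$ to the flat $\SU(N)$-bundle with holonomy $\mathbf 1$ around $\partial F$ and $\hat C$ around $S^1$. This lift extends over the solid torus, so the relative obstruction for $c^*(P_0)$ on $F\times S^1$ is zero. Outside the copies of $F\times S^1$, the bundles $P$ and $c^*(P_0)$ coincide. Therefore $o(P)-c^*(w_0)$ is the sum of the relative obstructions for $P$ on these copies.

Each of these relative obstructions is determined by its values on the three surfaces
\[
   F\times\{\mathrm{point}\},\qquad z\times S^1,\qquad y\times S^1,
\]
which form a basis for the relative second homology of $F\times S^1$. The first two values are zero, because $[\hat s,\mathbf 1]=[\mathbf 1,\hat C]=\mathbf 1$. By \eqref{eq:commutators}, the third is $\pm1$, with a sign that we are free to choose. So we can arrange that the three values are those of $u_i$. Then $o(P)=w$.
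\end{proof}

\section{Examples}

\subsection{One manifold for all ranks}

Let $\Sigma$ be a torus with two open disks removed, and let $a,b\subset\Sigma$ be simple closed curves that cross once. Let $B\to\Sigma$ be the flat circle bundle whose monodromy is trivial along $a$ and $b$ and is complex conjugation around each of the two boundary circles.

Each component of $\partial B$ is a Klein bottle. We can identify it with $\partial W$ in such a way that a fiber of $B$ becomes the meridian. Set
\[
   Y=W_1\cup B\cup W_2 .
\]
Over a neighborhood of $a\cup b$ the bundle $B$ is a product. Let $T_0$ be the torus $a\times S^1$, let $u_0$ be the dual class of $b\times\{1\}$, and put
\[
   w=u_0+u_1+u_2\in H^2(Y;\Z).
\]
This class takes the value $\pm1$ on each of $T_0$, $T_1$ and $T_2$.

\begin{proposition}\label{prop:main}
The closed $3$-manifold $Y$ is aspherical and non-orientable. For every $N\ge2$, there is no homomorphism $\rho:\pi_1(Y)\to\PGL(N,\C)$ for which $o(\rho)$ takes values coprime to $N$ on both $T_0$ and $T_1$. In particular, $w$ mod $N$ is not flat for any $N\ge2$.
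\end{proposition}

\begin{proof}
The manifold $B$ is aspherical and its boundary components are $\pi_1$-injective, because the same is true of $\Sigma$. By Lemma~\ref{lem:aspherical}, $Y$ is therefore a union of aspherical pieces along $\pi_1$-injective aspherical surfaces. Such a union is aspherical \cite[Theorem~1B.11]{Hatcher}. It is non-orientable because $W$ is.

Suppose that $\rho$ exists. The fiber of $B$ is one of a pair of generators for $\pi_1(T_0)$, so its holonomy is a clock, by Lemma~\ref{lem:clock}. But the fiber is freely homotopic to the meridian of $W_1$, whose holonomy is trivial by Proposition~\ref{prop:cap}. This is a contradiction.
\end{proof}

\begin{remark}
If we fill $B$ with two solid Klein bottles instead of two caps, then $T_0$ compresses to a sphere on which $u_0$ is $\pm1$. The obstruction in Proposition~\ref{prop:main} is the one that comes from this sphere. It survives in $Y$ although the sphere does not.
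\end{remark}

\subsection{Surface bundles}

\begin{proposition}\label{prop:fibered}
For each $N\ge2$, there is an orientation-reversing diffeomorphism of a closed orientable surface of genus at least two whose mapping torus carries a $\PU(N)$-bundle that is not flat. If $N$ is even, we can take a reflection of a surface of genus two.
\end{proposition}

\begin{proof}
Suppose first that $N$ is even, and let $Y=W\cup V$, glued by the identity map of the boundary. This is the mapping torus of a reflection of the closed surface $\bar S=S\cup\Delta$. The core of $V$ has a Thom class with coefficients in $\Z/2$. Let $v$ be its image under the inclusion $\Z/2\to\Z/N$. The class $u+v$ takes the value $\pm1$ on $T$ and the value $N/2$ on $\bar S$.

Suppose that $o(\rho)=u+v$. The group $\pi_1(\bar S)$ has generators $y,z,y',z'$, with $y'=dyd^{-1}$ and $z'=dzd^{-1}$, and the single relation $[y,z][z',y']=1$. Represent $\rho(y')$ and $\rho(z')$ by $\hat d\hat y\hat d^{-1}$ and $\hat d\hat z\hat d^{-1}$. The left-hand side of \eqref{eq:commutators} is then $[[\hat y,\hat z],\hat d\,]$, which is $\mathbf 1$ by Proposition~\ref{prop:cap}. So $o(\rho)$ vanishes on $\bar S$, a contradiction.

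Now suppose that $N$ is odd, and let $p$ be a prime dividing $N$. Choose disjoint orientation-preserving embeddings $e_0,e_1,\dots,e_p$ of $\Delta$ in $S^2$, and write $e_{p+1}=e_1$. By the disk theorem, there is an orientation-reversing diffeomorphism $\phi$ of $S^2$ with
\[
   \phi(e_0(\xi))=e_0(\bar\xi),\qquad
   \phi(e_j(\xi))=e_{j+1}(\bar\xi)\quad(1\le j\le p).
\]
Let $Y_0$ be its mapping torus, and let $t$ generate $\pi_1(Y_0)=\Z$. Because $p$ is odd, the disks sweep out two solid Klein bottles. Their cores form a link $L$, with components representing $t$ and $t^p$.

The manifold $Y_0(L)$ is again a mapping torus. Its fiber is obtained from $S^2$ by replacing each of the $p+1$ disks with a copy of $S$. Define $w$ by \eqref{eq:w}, with $w_0=0$. If $w$ were flat, then by Proposition~\ref{prop:link} both $\rho_0(t)^2$ and its $p$-th power would be clocks. This is impossible, because the $p$-th power of a clock has only $N/p$ distinct eigenvalues.
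\end{proof}

\subsection{Doubling the rank}

A hermitian vector bundle is \emph{projectively flat} if it has a unitary connection whose curvature is scalar, or equivalently if its projectivization is flat. Part of \eqref{eq:oriented} does carry over to the non-orientable case.

\begin{proposition}\label{prop:double}
Let $Y$ be a closed, aspherical, non-orientable $3$-manifold, and let $\epsilon\to Y$ be the complexification of its orientation line bundle. If $E\to Y$ is a hermitian vector bundle of rank $N=2$ or $3$, then $E\oplus(E\otimes\epsilon)$ is projectively flat.
\end{proposition}

\begin{proof}
Let $\pi:\tilde Y\to Y$ be the orientable double cover. Every sphere in $\tilde Y$ is null-homotopic, so \eqref{eq:oriented} gives a flat connection on the projectivization of $\pi^*E$. Choose a unitary connection $\theta$ on $\det E$, with curvature $F_\theta$. Together, the flat connection and $\pi^*\theta$ determine a unitary connection on $\pi^*E$ with curvature $(1/N)\,\pi^*(F_\theta)\,\mathbf 1$. Its direct image is a connection on
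\[
   \pi_*\pi^*E=E\oplus(E\otimes\epsilon)
\]
with curvature $(1/N)\,F_\theta\,\mathbf 1$.
\end{proof}

Take $Y$ and $w$ as in Proposition~\ref{prop:main}, and consider projectively flat bundles whose slope $c_1/\mathrm{rank}$ is $w/N$ in real cohomology. Evaluating on $T_0$ shows that the rank must be a multiple of $N$, and Proposition~\ref{prop:main} excludes rank $N$. For $N=2$ or $3$, the least possible rank is therefore exactly $2N$.

\section{Deciding flatness}

We now take $N=2$, so that $\PU(2)=\SO(3)$ and $o(\rho)=w_2(\rho)$. We shall use Proposition~\ref{prop:link} to encode edge-colorings of graphs.

A \emph{Tait coloring} of a cubic graph assigns one of three colors to each edge, so that the three edges at every vertex receive different colors. Holyer \cite{Holyer} proved that it is NP-complete to decide whether a cubic graph has a Tait coloring. As is customary (see \cite{KM-Tait}, for example), we think of the colors as the non-trivial elements of the Klein four-group in $\SO(3)$.

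\subsection{Quarter turns}

The clocks in $\SO(3)$ are the rotations through $\pi$. So an element has a clock as its square precisely when it has order four. We call such an element a \emph{quarter turn}. We represent rotations by unit quaternions, and write $\mathbf i,\mathbf j,\mathbf k$ for the usual imaginary units. A unit quaternion represents a quarter turn if and only if its real part is $\pm1/\sqrt2$. It then has the form
\[
   q=\pm(1+n)/\sqrt2,
\]
where the \emph{axis} $n$ is a unit imaginary quaternion, and $q^2=n$.

\begin{lemma}\label{lem:quarter}
Let $q$ be a quarter turn with axis $n$, and let $e$ be a unit imaginary quaternion. Then:
\begin{enumerate}
\item $eq$ is a quarter turn if and only if $n=\pm e$;
\item $(eq^2)^2q$ is a quarter turn if and only if $n=\pm e$ or $n\perp e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\langle e,n\rangle$, so that $en=-\kappa+e\times n$. The real part of $eq$ is $\mp\kappa/\sqrt2$, which gives the first claim. Next,
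\[
   (en)^2=(2\kappa^2-1)-2\kappa\,(e\times n),
\]
and $e\times n$ is orthogonal to $n$. So the real part of $(en)^2q$ is $\pm(2\kappa^2-1)/\sqrt2$. This equals $\pm1/\sqrt2$ exactly when $\kappa^2$ is $0$ or $1$.
\end{proof}

\subsection{A manifold associated with a graph}

Let $\Gamma$ be a cubic graph. Let $Y_0$ be the connected sum of $T^3$ with copies of the non-orientable $S^2$-bundle over the circle, one for each edge of $\Gamma$ and two more. Its fundamental group is a free product
\[
   \langle e_1,e_2,e_3\rangle * \langle x_1\rangle*\langle x_2\rangle*
   \mathop{\ast}_{f}\,\langle x_f\rangle ,
\]
where the first factor is $\Z^3$ and $f$ runs through the edges. Each of the generators $x$ reverses orientation. Let $w_0$ be the mod $2$ dual class of the third coordinate circle in $T^3$.

Consider the following words, in which $a$ takes both values $1$ and $2$:
\begin{enumerate}
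\item[(A)] $x_a$ and $e_ax_a$;
\item[(B)] $x_f$ and $(e_ax_f^2)^2x_f$, for each edge $f$;
\item[(C)] $x_f^2\,x_{f'}^2\,x_{f''}^2\,x_a$, for each vertex, where $f,f',f''$ are the edges at that vertex.
\end{enumerate}
Each word has odd total exponent in the $x$'s, so it reverses orientation. Choose a link $L\subset Y_0$ whose components represent these words. Since $e_3$ does not appear, we can choose $L$ to be disjoint from a coordinate torus $R\subset T^3$ spanned by the first two directions. Let $Y_\Gamma=Y_0(L)$, and let $w_\Gamma$ be the class \eqref{eq:w}.

\begin{lemma}\label{lem:tait}
The class $w_\Gamma$ is flat if and only if $\Gamma$ has a Tait coloring.
\end{lemma}

\begin{proof}
Suppose that $w_\Gamma$ is flat. By the first part of Proposition~\ref{prop:link}, there is a homomorphism $\rho_0:\pi_1(Y_0)\to\SO(3)$ that sends all the listed words to quarter turns.

The torus $R$ lies in the exterior of $L$, so $w_2(\rho_0)$ and $w_\Gamma$ agree on it, and their value there is $1$. By \eqref{eq:commutators}, the quaternions representing $\rho_0(e_1)$ and $\rho_0(e_2)$ anticommute. They are therefore imaginary and orthogonal, and after conjugation we may take them to be $\mathbf i$ and $\mathbf j$.

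Now apply Lemma~\ref{lem:quarter}. The words (A) show that $\rho_0(x_1)$ and $\rho_0(x_2)$ have axes $\pm\mathbf i$ and $\pm\mathbf j$. The words (B) show that the first two coordinates of the axis $n_f$ of $\rho_0(x_f)$ lie in $\{0,\pm1\}$. So $n_f$ is one of $\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$, and we color the edge $f$ accordingly.

At a vertex, the product $g=n_fn_{f'}n_{f''}$ is one of $\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$. If $g$ were imaginary, the two words (C) would force both $g=\pm\mathbf i$ and $g=\pm\mathbf j$. So $g=\pm1$, which means that the three colors are different.

Conversely, suppose we have a Tait coloring by $\mathbf i,\mathbf j,\mathbf k$. Define $\rho_0$ by sending $e_1,e_2,e_3$ to $\mathbf i,\mathbf j,1$. Send $x_1$ and $x_2$ to quarter turns with axes $\mathbf i$ and $\mathbf j$, and send $x_f$ to a quarter turn whose axis is the color of $f$. The same calculations show that every listed word goes to a quarter turn.

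The flat bundle defined by $\rho_0$ is pulled back from the wedge of $T^3$ and some circles. So its class is determined by its values on the three coordinate tori, and \eqref{eq:commutators} gives $w_2(\rho_0)=w_0$. The second part of Proposition~\ref{prop:link} now shows that $w_\Gamma$ is flat.
\end{proof}

\begin{lemma}\label{lem:spheres}
For every $\Gamma$, the class $w_\Gamma$ vanishes on $\pi_2(Y_\Gamma)$.
\end{lemma}

\begin{proof}
The class $c^*(w_0)$ is pulled back from $T^3$, so it vanishes on $\pi_2$. To deal with $\sum u_i$, send each $e_a$ to $1$ and all the generators $x$ to one and the same quarter turn. This homomorphism factors through $\Z$, so its $w_2$ is zero, and it takes every listed word to a quarter turn. By Proposition~\ref{prop:link}, the class $\sum u_i$ is flat. It therefore vanishes on $\pi_2$ also.
\end{proof}

\begin{proposition}\label{prop:hard}
The following problem is NP-hard. Given a closed triangulated $3$-manifold $Y$ and a mod $2$ simplicial cocycle representing a class $w\in H^2(Y;\Z/2)$ that vanishes on $\pi_2(Y)$, decide whether there is a homomorphism $\rho:\pi_1(Y)\to\SO(3)$ with $w_2(\rho)=w$.
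\end{proposition}

\begin{proof}
In view of Holyer's theorem and the two lemmas, we need only see that $(Y_\Gamma,w_\Gamma)$ can be constructed in polynomial time.

If $\Gamma$ has $n$ vertices, there are $O(n)$ words, each of bounded length. We can draw $L$ in a regular neighborhood of the generating circles, using a diagram with $O(n^2)$ crossings. From this diagram we obtain a triangulation of the exterior of $L$ of polynomial size.

A Klein bottle contains only one isotopy class of non-separating two-sided simple closed curves. So any homeomorphism from $\partial W$ to a boundary component of the exterior matches the meridians, and may be used for the gluing. We fix a triangulation of $W$ once and for all. The triangulation of each boundary component of the exterior can be converted into that of $\partial W$ by polynomially many elementary moves, each of which is realized by attaching a tetrahedron. We then glue in the caps, and subdivide if necessary to get a simplicial complex.

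Finally, $w_\Gamma$ is dual to an explicit link, consisting of the third coordinate circle and one fixed curve in each cap. Intersection with this link gives the required cocycle.
\end{proof}

\section{Further thoughts}

\subsection{Hyperbolic manifolds}

The cap works because its fundamental group has a center, and because the bundle is non-trivial on an essential torus. Neither feature is available in a closed hyperbolic manifold. We do not know whether every $\PU(N)$-bundle over a closed non-orientable hyperbolic $3$-manifold is flat, even when $N=2$.

\subsection{Larger ranks}

The proof of Proposition~\ref{prop:double} applies to any $N$ for which \eqref{eq:oriented} holds. If the expectation expressed in \cite{DIS} is correct, then doubling the rank always suffices.

Proposition~\ref{prop:link} is valid in every rank, but our encoding of Tait colorings uses quaternions. It seems likely that flatness is NP-hard to decide for each fixed $N$. We have proved this only for $N=2$.

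\end{document}
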